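# A Lindeberg-type proof of Bertoin's limit theorem for step-reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin proved that the step-reinforced skeletons of a Lévy process converge to a noise reinforced Lévy process for every admissible memory parameter. We give a short proof of this theorem in full generality. It is a single telescoping sum, and it uses nothing about the walk beyond its one-step conditional law. No limit theorem or moment bound for the numbers of repetitions of the steps is needed. The proof also gives a rate of convergence for the characteristic functions.

## 1. Introduction

### The theorem

Let $\xi$ be a Lévy process in $\mathbb R^d$, with $\mathbb E e^{iz\cdot\xi(t)}=e^{-t\Psi(z)}$ and
$$
\Psi(z)=\tfrac12\,z\cdot Qz-ia\cdot z+\int\big(1-e^{iz\cdot x}+iz\cdot x\,\mathbf 1_{|x|<1}\big)\,\Lambda(dx).
$$
Put $\beta=2$ if $Q\ne0$, and $\beta=\inf\{b>0:\int_{|x|<1}|x|^b\Lambda(dx)<\infty\}$ otherwise. A memory parameter $p\in(0,1)$ is *admissible* if $p\beta<1$.

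**The walk.** Fix $n\ge1$ and let $X_k=\xi(k/n)-\xi((k-1)/n)$. Set $\hat X_1=X_1$. For $k\ge1$, using independent randomness, let $\hat X_{k+1}$ be a uniform choice among $\hat X_1,\dots,\hat X_k$ with probability $p$, and let $\hat X_{k+1}=X_{k+1}$ otherwise. Put $\hat S^{(n)}(k)=\hat X_1+\dots+\hat X_k$.

**The Yule–Simon process.** Consider a population without deaths in which each individual independently gives birth at rate $p/t$ at time $t$. Let $Z(t)$ be the size at time $t$ of the family founded by one individual born at time $1$, with $Z(t)=0$ for $t<1$. This is a Yule process in logarithmic time. Thus, for $t\ge1$, the variable $Z(t)$ is geometric [1, Chapter III], with
$$
\mathbb EZ(t)=t^p,\qquad \mathbb EZ(t)^2=2t^{2p}-t^p. \tag{1}
$$
Since $dt/t$ is scale invariant, a family founded at time $s$ evolves as $Z(\cdot/s)$. The *Yule–Simon process* with parameter $1/p$ is
$$
Y(t)=Z(t/U),\qquad 0\le t\le1,
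$$
where $U$ is uniform on $(0,1)$ and independent of $Z$. In other words, it is the birth process that leaves $0$ at rate $1/(1-t)$ and leaves $k\ge1$ at rate $pk/t$.

**The limit.** Let $p$ be admissible, and let $(x_j,Y_j)$ be the atoms of a Poisson process with intensity $(1-p)\Lambda\otimes\operatorname{Law}(Y)$. Let $G$ be an independent centred Gaussian process with
$$
\mathbb E\,G(s)G(t)^{\mathsf T}=\frac{s^{1-p}t^p}{1-2p}\,Q\qquad(s\le t),
$$
where $G=0$ if $Q=0$. The *noise reinforced Lévy process* is $\hat\xi(t)=\lim_{\eta\downarrow0}\hat\xi_\eta(t)$, where
$$
\hat\xi_\eta(t)=G(t)+ta+\sum_{|x_j|\ge\eta}Y_j(t)x_j-t\int_{\eta\le|x|<1}x\,\Lambda(dx).
$$

**Theorem** (Bertoin [2]). *If $p$ is admissible, then $(\hat S^{(n)}(\lfloor nt\rfloor))_{0\le t\le1}$ converges to $(\hat\xi(t))_{0\le t\le1}$ in finite-dimensional distributions as $n\to\infty$.*

### Previous work

The simplest proof of the full theorem that I know is the original one [2, Section 3]. It conditions on the processes counting how often each step has been repeated, and then proves a law of large numbers for these processes in four stages:

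1. Skorokhod convergence of one and of two tagged counting processes, using a theorem on the approximation of Feller processes by Markov chains.
2. Propagation of chaos, which handles bounded functionals.
3. A supermartingale bound for fractional moments of the counts.
4. Truncation and uniform integrability, which handle unbounded functionals.

Businger [4] had earlier treated isotropic stable steps, by embedding the counts in a Yule process with mutations and using a second moment method. Hu and Dong [5] obtained one-time limits for real steps attracted to a symmetric stable law, also by analysing the counts. Rosales-Ortiz [9] extended the theorem, for real-valued processes, to joint convergence of the skeleton and its reinforced version.

### What is new

The theorem is Bertoin's. The contribution of this paper is the proof in Section 2, which needs none of the four stages above and never introduces the counts. We interpolate between the walk and a compound Poisson variable, one step at a time. Each interpolation error is at most $\mathbb E|1+A-e^B|$ for two explicit averages $A$ and $B$, and these errors are summed directly. The same argument gives a polynomial rate and applies to triangular arrays (Section 4).

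The interpolation is modelled on Lindeberg's replacement method [8] and on classical compound Poisson approximation, as in Le Cam [7]. The variance recursion in Step 1 is familiar from the elephant random walk [10]. The formula for the characteristic function of $\hat\xi$ is from [2]. We rederive it in Section 3, so that no result of [2] is assumed.

Besides (1) and Lévy's continuity theorem, we use the exponential formula [6]: for a Poisson process $\Pi$ with finite intensity $\nu$ and a real measurable $f$,
$$
\mathbb E\exp\Big(i\sum_{y\in\Pi}f(y)\Big)=\exp\int(e^{if}-1)\,d\nu .
$$
We also use the elementary inequalities
$$
|e^z-e^w|\le|z-w|,\qquad |e^z-1-z|\le|z|^2\qquad(\Re z,\Re w\le0). \tag{2}
$$

## 2. The proof

Fix $t_1,\dots,t_r\in[0,1]$ and $\theta_1,\dots,\theta_r\in\mathbb R^d$, and put
$$
T_n=\sum_{l=1}^r\theta_l\cdot\hat S^{(n)}(\lfloor nt_l\rfloor),\qquad W=\sum_{l=1}^rY(t_l)\,\theta_l .
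$$
We prove that
$$
\mathbb Ee^{iT_n}\longrightarrow\exp\big(-(1-p)\,\mathbb E\Psi(W)\big). \tag{3}
$$
The right side is the characteristic function of $(\hat\xi(t_1),\dots,\hat\xi(t_r))$ by Section 3, so (3) gives the theorem. Constants below do not depend on $n$, $k$ or $s$.

If $p<1/2$, let $q=2$. If $p\ge1/2$, admissibility forces $Q=0$, and we choose $q$ with $\max(1,\beta)<q<1/p$. In both cases $1<q\le2$ and $\int_{|x|<1}|x|^q\Lambda(dx)<\infty$. Since $|1-e^{iy}+iy|\le2|y|^q$ for real $y$, we get, as in [3],
$$
|\Psi(z)|\le C(1+|z|^q),\qquad\text{and}\qquad \alpha:=pq\in(p,1). \tag{4}
$$

### Step 1. The walk

Fix $n$. Let $\mu$ be the law of $\xi(1/n)$, and let $\mathcal F_k=\sigma(\hat X_1,\dots,\hat X_k)$. For bounded measurable $h:\mathbb R^d\to\mathbb C$ and real $s>0$, write
$$
L_sh=(1-p)\,\mu(h)+\frac ps\sum_{1\le j\le s}h(\hat X_j).
$$
The definition of the walk says that $\mathbb E[h(\hat X_{k+1})\mid\mathcal F_k]=L_kh$ for $k\ge1$. By induction, every $\hat X_k$ has law $\mu$. Moreover,
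$$
\mathbb E|L_kh|^2\le|\mu(h)|^2+\frac{k^{p-1}}{1-p}\,\mu(|h|^2). \tag{5}
$$

To see this, let $D_k=\sum_{j\le k}(h(\hat X_j)-\mu(h))$ and $v_k=\mathbb E|D_k|^2$. Then $\mathbb ED_k=0$ and $L_kh=\mu(h)+pD_k/k$. Expanding $|D_{k+1}|^2$ gives
$$
v_{k+1}=(1+2p/k)\,v_k+v_1 .
$$
Since $(1+2p/k)k^{1+p}+1-p\le k^{1+p}+(1+p)k^p\le(k+1)^{1+p}$, induction gives $v_k\le v_1k^{1+p}/(1-p)$. As $v_1\le\mu(|h|^2)$, this proves (5).

### Step 2. One family

For $0<s\le n$, define
$$
g(s)=\sum_l\mathbf 1_{s\le nt_l}\,\theta_l,\qquad W_s=\sum_lZ(nt_l/s)\,\theta_l,\qquad \varphi_s(x)=\mathbb Ee^{ix\cdot W_s}-1 .
$$
Then $T_n=\sum_{j\le n}g(j)\cdot\hat X_j$ and $W_{nU}=W$.

The variable $W_s$ is distributed as the sum of $g$ over all birth times, up to time $n$, in a family founded at time $s$. The founder contributes $g(s)$. Its children are born according to a Poisson process of intensity $p\,du/u$, and they found independent families. The exponential formula therefore gives
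$$
1+\varphi_s(x)=\exp\Big(ig(s)\cdot x+p\int_s^n\varphi_u(x)\,\frac{du}u\Big). \tag{6}
$$

We have $|W_s|\le Z(n/s)\sum_l|\theta_l|$. Hence (4), (1) and Jensen's inequality give $\mathbb E|\Psi(W_s)|\le K(n/s)^\alpha$ for a constant $K$. In particular, $\mathbb E|\Psi(W)|\le K/(1-\alpha)<\infty$. Set
$$
\varepsilon=Kn^{\alpha-1},
$$
which tends to $0$. By Fubini's theorem, $\mu(\varphi_s)=\mathbb E[e^{-\Psi(W_s)/n}-1]$. Also, $|1+\varphi_s|\le1$ implies $|\varphi_s|^2\le-2\Re\varphi_s$. Using (2) and $\Re\Psi\ge0$, we obtain
$$
\Re\varphi_s\le0,\qquad|\mu(\varphi_s)|\le\varepsilon s^{-\alpha},\qquad\mu(|\varphi_s|^2)\le2\varepsilon s^{-\alpha}. \tag{7}
$$

### Step 3. The telescoping sum

For $0\le k\le n$, let
$$
M_k=\exp\bigg(\sum_{j\le k}\Big[ig(j)\cdot\hat X_j+p\int_k^n\varphi_s(\hat X_j)\,\frac{ds}s\Big]+(1-p)\int_k^n\mu(\varphi_s)\,ds\bigg).
$$
The idea behind this formula is to run the walk for $k$ steps and then switch to continuous time, where fresh steps arrive at rate $1-p$ and each existing step is copied at rate $p/s$.

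At one end, $M_n=e^{iT_n}$. At the other end, dominated convergence with the bound $|\Psi(W)|$ gives
$$
M_0=\exp\big((1-p)\,\mathbb E\big[n(e^{-\Psi(W)/n}-1)\big]\big)\longrightarrow\exp\big(-(1-p)\,\mathbb E\Psi(W)\big). \tag{8}
$$
It remains to show that $\mathbb EM_n-M_0\to0$.

For $0\le k<n$, let $R_k$ be the expression defining $M_k$, but with the integrals starting at $k+1$ instead of $k$. It is $\mathcal F_k$-measurable, and $|R_k|\le1$ by (7). Put
$$
A_k=\mathbb E[\varphi_{k+1}(\hat X_{k+1})\mid\mathcal F_k],\qquad B_k=\int_k^{k+1}L_s\varphi_s\,ds .
$$
Both have nonpositive real part. By the definition of $M_k$ and by (6), respectively,
$$
M_k=R_k\,e^{B_k},\qquad M_{k+1}=R_k\big(1+\varphi_{k+1}(\hat X_{k+1})\big).
$$
Consequently,
$$
|\mathbb EM_{k+1}-\mathbb EM_k|\le\mathbb E\big|1+A_k-e^{B_k}\big| .
$$
For $k=0$, this is at most $|\mu(\varphi_1)|+\int_0^1|\mu(\varphi_s)|\,ds=O(\varepsilon)$. For $k\ge1$, we insert $e^{A_k}$ and use (2). Summing over $k$ gives
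$$
|\mathbb EM_n-M_0|\le O(\varepsilon)+\sum_{k=1}^{n-1}\mathbb E|A_k|^2+\sum_{k=1}^{n-1}\mathbb E|A_k-B_k| . \tag{9}
$$

### Step 4. The two sums

For $k\ge1$ we have $A_k=L_k\varphi_{k+1}$. By (5) and (7), and because $p<\alpha<1$ and $\varepsilon n^{1-\alpha}=K$,
$$
\sum_{k=1}^{n-1}\mathbb E|A_k|^2\le\varepsilon^2\sum_{k=1}^{n}k^{-\alpha}+\frac{2\varepsilon}{1-p}\sum_{k\ge1}k^{p-1-\alpha}=O(\varepsilon).
$$

For the second sum, put $\delta_k=(2\varepsilon k^{-\alpha})^{1/2}$. By (7), $\mu(|\varphi_u|)\le\delta_k$ for $k\le u\le n$. For $k\le s<k+1$,
$$
A_k-L_s\varphi_s=L_k(\varphi_{k+1}-\varphi_s)+p\Big(\frac1k-\frac1s\Big)\sum_{j\le k}\varphi_s(\hat X_j).
$$
Each $\hat X_j$ has law $\mu$, so
$$
\mathbb E|A_k-L_s\varphi_s|\le\mu(|\varphi_{k+1}-\varphi_s|)+\delta_k/k .
$$
If $g$ is constant on $[k,k+1]$, then (6) and (2) give
$$
\mu(|\varphi_{k+1}-\varphi_s|)\le\int_s^{k+1}\mu(|\varphi_u|)\,\frac{du}u\le\delta_k/k .
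$$
Otherwise $k=\lfloor nt_l\rfloor$ for some $l$. For these at most $r$ values of $k$ we use $\mu(|\varphi_{k+1}-\varphi_s|)\le2\delta_1$. Integrating over $s$ and summing,
$$
\sum_{k=1}^{n-1}\mathbb E|A_k-B_k|\le2r\delta_1+2\sum_{k\ge1}\frac{\delta_k}k=O(\sqrt\varepsilon).
$$
Thus (9) becomes
$$
|\mathbb Ee^{iT_n}-M_0|=O\big(n^{-(1-\alpha)/2}\big). \tag{10}
$$
Together with (8), this proves (3). $\qquad\blacksquare$

## 3. The characteristic function of the limit

This section concerns only the definition of $\hat\xi$ and does not involve the walk. We check that
$$
\mathbb E\exp\Big(i\sum_l\theta_l\cdot\hat\xi(t_l)\Big)=\exp\big(-(1-p)\,\mathbb E\Psi(W)\big). \tag{11}
$$

By (1),
$$
\mathbb EY(t)=\int_0^t(t/u)^p\,du=\frac t{1-p}.
$$
If $p<1/2$ and $0<s\le t\le1$, then (1) and the branching property give
$$
\mathbb EY(s)Y(t)=(t/s)^p\int_0^s\big(2(s/u)^{2p}-(s/u)^p\big)\,du=\frac{s^{1-p}t^p}{(1-p)(1-2p)} .
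$$
Hence
$$
\sum_lt_l\theta_l=(1-p)\,\mathbb EW,\qquad\operatorname{Var}\Big(\sum_l\theta_l\cdot G(t_l)\Big)=(1-p)\,\mathbb E[W\cdot QW].
$$

For $0<\eta<1$, let $\Psi_\eta$ be $\Psi$ with $\Lambda$ restricted to $\{|x|\ge\eta\}$. The last two identities handle the deterministic and Gaussian parts of $\hat\xi_\eta$, and the exponential formula handles its Poisson part. Together they give (11) with $(\hat\xi_\eta,\Psi_\eta)$ in place of $(\hat\xi,\Psi)$. In the same way, for $\eta<\eta'$, the difference $\hat\xi_\eta(t)-\hat\xi_{\eta'}(t)$ has characteristic function
$$
\theta\mapsto\exp\big(-(1-p)\,\mathbb E[(\Psi_\eta-\Psi_{\eta'})(Y(t)\theta)]\big).
$$

Now $\Psi_\eta\to\Psi$ pointwise, the bound (4) holds for $\Psi_\eta$ uniformly in $\eta$, and $\mathbb EY(1)^q\le2\int_0^1u^{-\alpha}du<\infty$. Dominated convergence shows first that $\hat\xi_\eta(t)$ is Cauchy in probability as $\eta\downarrow0$, and then that its limit satisfies (11). The almost sure limit used in [2] is necessarily the same random variable. $\qquad\blacksquare$

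## 4. Two by-products

Neither statement is needed for the theorem.

**Corollary 1 (rate).** *With $q$ as in Section 2,*
$$
\mathbb E\exp\Big(i\sum_l\theta_l\cdot\hat S^{(n)}(\lfloor nt_l\rfloor)\Big)-\mathbb E\exp\Big(i\sum_l\theta_l\cdot\hat\xi(t_l)\Big)=O\big(n^{-(1-pq)/2}\big).
$$

*Proof.* Let $\gamma=(1-\alpha)/2$. For $\Re w\ge0$, (2) gives
$$
|n(e^{-w/n}-1)+w|\le\min(2|w|,|w|^2/n)\le2|w|^{1+\gamma}n^{-\gamma}.
$$
A geometric variable with mean $m$ has third moment at most $6m^3$, and $q(1+\gamma)\le3$. So (4) and Jensen's inequality give
$$
\mathbb E|\Psi(W)|^{1+\gamma}\le C'\int_0^1u^{-\alpha(1+\gamma)}\,du,
$$
which is finite because $\alpha(1+\gamma)<1$. The error in (8) is therefore $O(n^{-\gamma})$. Combine this with (10) and (11). $\qquad\blacksquare$

We do not claim that this rate is optimal.

**Corollary 2 (triangular arrays).** *Let $p$ be admissible for $\xi$, and let $q$ be as in Section 2. Suppose that the fresh steps of the $n$-th walk are i.i.d. with an arbitrary law $\mu_n$, and put $\psi_n(z)=n\int(1-e^{iz\cdot x})\,\mu_n(dx)$. If $\psi_n\to\Psi$ pointwise and $\sup_n|\psi_n(z)|\le C(1+|z|^q)$, then the conclusion of the theorem holds.*

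*Proof.* The step law entered Section 2 only through the formula for $\mu(\varphi_s)$. That formula now reads $\mu_n(\varphi_s)=-\mathbb E\psi_n(W_s)/n$. Hence (7) still holds, and $M_0=\exp(-(1-p)\mathbb E\psi_n(W))$ has the limit in (8) by dominated convergence. The rest of the proof is unchanged. $\qquad\blacksquare$
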